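\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thethm\ }}{\medskip}
\newenvironment{proof}{\medskip\noindent{\it Proof}:\ }{\hfill$\square$\medskip}
\newenvironment{note}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Note}]}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\w{\wedge}
\def\M{{\mathcal M}}
\def\I{{\mathcal I}}
\def\D{{\mathcal D}}
\def\Ob{{\mathcal O}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Short Proof of the Deformation Theorem for Asymptotically Conical Coassociative 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

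\begin{center}
{\large\bf Abstract}
\end{center}

\noindent Lotay showed that the coassociative 4-folds in $\R^7$ which approach a fixed cone at a generic rate $\lambda<1$ have a smooth moduli space if $\lambda\geq-2$, and are locally parametrised by the zero set of a smooth map if $\lambda<-2$. We give a short proof based on two observations: the deformation map is the exterior derivative of an explicit cubic polynomial, and every square-integrable 2-form is the sum of a closed form and a self-dual form. The proof works for every rate, generic or not, and gives real analytic local models.

\section{Introduction}

This article concerns deformations of \emph{asymptotically conical} (AC) \emph{coassociative} 4-folds in $\R^7$. We prove the following (see Theorem \ref{modulithm}).

\begin{thm}\label{mainthm}
Suppose that the coassociative 4-fold $N\subseteq\R^7$ is AC to a cone $C$ with rate $\lambda<1$. Write $\M(N,\lambda)$ for its moduli space of coassociative deformations with the same cone and rate, and $\I(N,\lambda)$ for the space of infinitesimal deformations, which is finite-dimensional.
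\begin{itemize}
\item[\emph{(a)}] If $\lambda\in[-2,1)$, there are no obstructions: near $N$, the space $\M(N,\lambda)$ is a smooth manifold of dimension $\dim\I(N,\lambda)$.
\item[\emph{(b)}] If $\lambda<-2$, a neighbourhood of $N$ in $\M(N,\lambda)$ is homeomorphic to the zero set of a real analytic map from an open subset of $\I(N,\lambda)$ to a finite-dimensional vector space.
\end{itemize}
\end{thm}

\noindent For $\lambda$ outside a discrete set, and with a smooth map in (b), this is the main theorem of Lotay \cite[Theorem 1.1]{Lotay}. Proposition \ref{compareprop} shows that we also recover the more detailed form given in \cite[Theorem 6.4]{Lotay}. The calculation of $\dim\I(N,\lambda)$ in \cite[\S7]{Lotay} is a separate, linear, problem which we do not revisit.

The only earlier proof we know is the original one. It makes the equation elliptic by adding a 4-form to the unknowns, and estimates the nonlinear term by comparison with the cone. It then finds the obstructions from the adjoint of $d+d^*$ on dual weighted spaces. Finally the 4-form has to be removed, by one argument for $\lambda<0$ and another for $\lambda\geq0$.

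None of these steps is needed here. For a self-dual 2-form $\alpha$, the deformation equation is exactly
$$d\big(\alpha+Q(\alpha)\big)=0,$$
where the 2-form $Q(\alpha)$ is an explicit polynomial of growth rate $2\lambda-1<\lambda$. So we only have to make $Q(\alpha)$ self-dual by adding a closed form, and we may do so at any convenient weight in $(2\lambda-1,\lambda]$. At weight $-2$, that is in $L^2$, this is done by orthogonal projection. At a generic weight, the forms for which it can be done make up a closed subspace of finite codimension, because they include the image of the Laplacian. For weights above $-2$ this subspace contains $L^2$, which is dense, and so it is the whole space. One application of the Inverse Function Theorem then gives both (a) and (b).

\smallskip

Several ingredients come from earlier work. McLean \cite[\S4]{McLean} treated compact coassociative 4-folds. The linearisation, the exactness of the deformation map and the idea of replacing a primitive by a self-dual one are his, and Theorem \ref{splitthm} is a weighted version of that idea. The need for a primitive with controlled growth, and the gain in decay of the nonlinear term, both appear in \cite[Propositions 6.3 \& 4.8]{Lotay}. Such a gain is used to improve rates of convergence by Joyce \cite{Joyce}, Pacini \cite{Pacini} and Lotay \cite[\S3.1]{Lotaydesing}. The last step is Kuranishi's method \cite{Kuranishi}. Analytic local models for compact calibrated submanifolds are constructed by Fiorenza, L\^e, Schwachh\"ofer and Vitagliano \cite{FLSV}. We quote no result from \cite{Lotay}. Our analytic tools are Schauder estimates and the Fredholm theorem of Lockhart and McOwen \cite{LM}, both of which are also used there.

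\smallskip

Section \ref{dfnsection} contains the geometric definitions and \S\ref{weightedsection} the analytic background. In \S\ref{mapsection} we compute the deformation map and prove regularity for its zeros. The linear problem is solved in \S\ref{linearsection}, and Theorem \ref{mainthm} is proved in \S\ref{modulisection}.

\section{Asymptotically conical coassociative 4-folds}\label{dfnsection}

Our conventions agree with \cite{Lotay}. In particular, submanifolds are smooth and embedded, and $0\in\N$.

\begin{dfn}
With $dx_{ijk}=dx_i\w dx_j\w dx_k$, let
$$\varphi=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.$$
A 4-fold $N\subseteq\R^7$ is \emph{coassociative} if $\varphi|_N=0$. The form $*\varphi$ is then nowhere zero on $N$ \cite{HL}, and we use it to orient $N$.
\end{dfn}

We need one piece of linear algebra \cite[Proposition 4.2]{McLean}.

\begin{prop}
If $N$ is coassociative, $\jmath(v)=(v\cdot\varphi)|_{TN}$ defines an isomorphism from the normal bundle $\nu(N)$ to $\Lambda^2_+T^*N$.
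\end{prop}

\begin{dfn}
Let $C\subseteq\R^7$ be the cone over a compact submanifold $\Sigma\subseteq\mathcal S^6$, and let $\lambda<1$. A closed submanifold $N\subseteq\R^7$ is \emph{AC to $C$ with rate $\lambda$} if there is a diffeomorphism $\Psi$ from $(R,\infty)\times\Sigma$, for some $R>1$, onto the complement of a compact subset of $N$, with
\begin{equation}\label{ACeq}
\Psi(r,\sigma)-r\sigma=O_\infty(r^\lambda).
\end{equation}
Here $O_\infty(r^\lambda)$ denotes a map whose $j$th derivative, measured in the cone metric, is $O(r^{\lambda-j})$ as $r\to\infty$ for each $j\in\N$.
\end{dfn}

From now on $N$ is coassociative and AC to $C$ with rate $\lambda$. We abbreviate $\Lambda^mT^*N$ to $\Lambda^m$ and put $\rho(y)=(1+|y|^2)^{1/2}$ for $y\in\R^7$. The geometry of $N$ is uniform at the scale $\rho$, in the following sense.

\begin{lem}\label{uniformlem}
There is $\epsilon_0\in(0,\frac12)$ with the following properties.
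\begin{itemize}
\item[\emph{(a)}] Let $B_x$ be the geodesic ball of radius $\epsilon_0\rho(x)$ about $x\in N$. After dilation by $\rho(x)^{-1}$, it is a graph over a domain in $T_xN$, with derivatives of each order bounded independently of $x$.
\item[\emph{(b)}] The map $(x,w)\mapsto x+w$ takes $\{(x,w)\in\nu(N):|w|<\epsilon_0\rho(x)\}$ diffeomorphically onto an open set $T\subseteq\R^7$. The resulting projection $\pr:T\to N$ satisfies $|\nabla^j\pr|\leq c_j\rho^{1-j}$ for $j\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Over a compact piece of $N$ or of $C\setminus\{0\}$, these are the usual graph and tubular neighbourhood theorems, whose constants are stable under small smooth perturbations. By \eqref{ACeq}, $t^{-1}\Psi(tr,\sigma)$ converges smoothly on compact sets to the embedding $r\sigma$ as $t\to\infty$. So the same constants serve for $t^{-1}N$ in a fixed annulus for all large $t$, and we scale back.
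\end{proof}

\section{Weighted Banach spaces}\label{weightedsection}

\begin{dfn}
Let $l\in\N$, $a\in(0,1)$, $p>1$ and $\mu\in\R$. For tensors on $N$, possibly with values in $\R^7$, the spaces $C^l_\mu$, $C^{l,a}_\mu$ and $L^p_{l,\mu}$ are defined by the norms
\begin{gather*}
\|\xi\|_{C^l_\mu}=\sum_{j=0}^l\sup_N|\rho^{j-\mu}\nabla^j\xi|,\qquad
\|\xi\|_{L^p_{l,\mu}}^p=\sum_{j=0}^l\int_N|\rho^{j-\mu}\nabla^j\xi|^p\rho^{-4}\,dV,\\
\|\xi\|_{C^{l,a}_\mu}=\|\xi\|_{C^l_\mu}+\sup_{x\in N}\rho(x)^{l+a-\mu}[\nabla^l\xi]_{a,B_x},
\end{gather*}
where $[\,\cdot\,]_{a,B_x}$ is the H\"older seminorm on $B_x$. We give $C^\infty_\mu=\bigcap_lC^l_\mu$ its Fr\'echet topology.
\end{dfn}

These spaces grow with $\mu$, and differentiation lowers the weight by one. In the H\"older spaces, multiplication is continuous and adds weights. Since $N$ has quartic volume growth, $C^l_\mu\hookrightarrow L^p_{l,\nu}$ whenever $\mu<\nu$. We have $L^2_{0,-2}=L^2$, and this is dense in $L^2_{0,\mu}$ for $\mu\geq-2$ because it contains the test forms.

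Let $x:N\to\R^7$ be the inclusion. By Lemma \ref{uniformlem}(a), the $\R^7$-valued tensors $dx$ and $\jmath^{-1}$ have weight $0$; that is, their $j$th derivatives are $O(\rho^{-j})$.

We use two standard results about the Hodge Laplacian $\Delta=dd^*+d^*d$. The first holds on any AC Riemannian manifold \cite[Theorems 1.1 \& 6.1]{LM}; see also \cite{Lockhart}.

\begin{thm}\label{LMthm}
There is a closed discrete set $\D(\Delta)\subseteq\R$ such that
$$\Delta:L^2_{2,\mu}(\Lambda^2)\to L^2_{0,\mu-2}(\Lambda^2)$$
is Fredholm for all $\mu\notin\D(\Delta)$.
\end{thm}

\begin{thm}\label{schauderthm}
Let $\xi$ be a self-dual 2-form on $N$ and let $l\in\N$.
\begin{itemize}
\item[\emph{(a)}] If $\xi$ lies in $L^2_{0,\mu}$ or in $C^0_\mu$, and the distribution $\Delta\xi$ lies in $C^{l,a}_{\mu-2}$, then $\xi\in C^{l+2,a}_\mu$.
\item[\emph{(b)}] Suppose that $\xi\in C^{2,a}_\mu$ solves $\Delta\xi+\sum_{j=0}^2b_j\cdot\nabla^j\xi=0$, where $b_j\in C^{l,a}_{j-2}$ and $|b_2|\leq\frac12$. Then $\xi\in C^{l+2,a}_\mu$ and $\|\xi\|_{C^{l+2,a}_\mu}\leq c\|\xi\|_{C^0_\mu}$. The constant depends on the $b_j$ only through an upper bound for their norms.
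\end{itemize}
\end{thm}

\noindent This is interior Schauder theory for elliptic systems \cite[Chapter 6]{Morrey}, applied to the dilated balls $B_x$. The constants are uniform by Lemma \ref{uniformlem}(a). In (a), the lower order term in the interior estimate is the root mean square of $\xi$ on $B_x$, which is $O(\rho(x)^\mu)$ under either hypothesis.

In dimension four $d^*=-{*d*}$, and $*^2=1$ on 2-forms. So any 2-form $\xi$ has $*d^*d\xi=-d{*d}\xi$ and $dd^*\xi=-d{*d*}\xi$, and therefore
\begin{equation}\label{Deltaeq}
\Delta\xi=(1+*)d^*d\xi+d{*d}(\xi-*\xi).
\end{equation}
The last term vanishes if $\xi$ is self-dual, and Theorem \ref{schauderthm}(a) then gives the following.

\begin{lem}\label{linreglem}
Let $\alpha$ be a self-dual 2-form in $L^2_{0,\mu}$ or $C^0_\mu$. If $d\alpha\in C^{l,a}_{\mu-1}$ for some $l\geq1$, then $\alpha\in C^{l+1,a}_\mu$.
\end{lem}

\section{The deformation map}\label{mapsection}

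\subsection{Graphs over {\boldmath $N$}}

\begin{dfn}
The \emph{moduli space} $\M(N,\lambda)$ consists of the coassociative 4-folds which are AC to $C$ with rate $\lambda$ and ambient isotopic to $N$. Given a self-dual 2-form $\alpha$, regard $v=\jmath^{-1}(\alpha)$ as a map $N\to\R^7$ and set
$$N_\alpha=(x+v)(N),\qquad F(\alpha)=(x+v)^*\varphi.$$
We call $F$ the \emph{deformation map}. As in \cite[\S4]{Lotay}, the deformations \emph{near} $N$ are the graphs $N_\alpha$ with $\alpha$ small in $C^1_1$, and they carry the $C^\infty_\lambda$ topology on $\alpha$.
\end{dfn}

\begin{prop}\label{graphprop}
Let $\alpha$ be smooth and sufficiently small in $C^1_1$. Then $N_\alpha$ lies in $\M(N,\lambda)$ if and only if $F(\alpha)=0$ and $\alpha\in C^\infty_\lambda$. Moreover, $N_\alpha$ determines $\alpha$.
\end{prop}

\begin{proof}
The last claim follows from Lemma \ref{uniformlem}(b). Extend $v$ by zero to $\R^7$ from the formula
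$$\tilde v(y)=\chi\big(|y-\pr y|/\rho(\pr y)\big)\,v(\pr y),\qquad y\in T,$$
where $\chi$ is a cut-off function equal to $1$ near $0$ and to $0$ beyond $\epsilon_0/2$. Then $|\nabla\tilde v|\leq c\|\alpha\|_{C^1_1}\leq\frac12$, so $\id+t\tilde v$ is a diffeomorphism of $\R^7$ for $t\in[0,1]$. Hence $N_\alpha$ is a closed submanifold, ambient isotopic to $N$. It is coassociative exactly when $F(\alpha)=0$.

If $\alpha\in C^\infty_\lambda$, then $\Psi+v\circ\Psi$ satisfies \eqref{ACeq}. Conversely, suppose that $\Psi'$ parametrises the ends of $N_\alpha$ and satisfies \eqref{ACeq}, so that $\Psi'-\Psi=O_\infty(r^\lambda)$. Put $\Phi=\pr\circ\Psi'$. Since $\pr\circ\Psi=\Psi$, integrating $\nabla\pr$ along the segment from $\Psi$ to $\Psi'$ gives $\Phi-\Psi=O_\infty(r^\lambda)$, by Lemma \ref{uniformlem}(b). Thus $\Phi$ is a parametrisation of the ends of $N$ satisfying \eqref{ACeq}, and $v\circ\Phi=\Psi'-\Phi=O_\infty(r^\lambda)$. This says that $\alpha\in C^\infty_\lambda$.
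\end{proof}

\begin{note}
On the ends, the graphs in \cite{Lotay} are taken along the normal spaces of $C$ instead of those of $N$. The projection argument above converts either kind of graph into the other, continuously in $C^\infty_\lambda$.
\end{note}

\subsection{The map {\boldmath $F$} as a polynomial}

Write $\varphi=\frac16\sum\varphi_{ijk}\,dx_{ijk}$, with constant skew coefficients. For $\R^7$-valued forms on $N$, set
$$[\xi,\eta,\zeta]=\sum\varphi_{ijk}\,\xi_i\w\eta_j\w\zeta_k.$$
On 1-forms this bracket is symmetric. Fix $k\geq2$ and $a\in(0,1)$, and define Banach spaces
$$X=C^{k+1,a}_\lambda(\Lambda^2_+),\qquad
Y=\big\{\theta\in C^{k,a}_{2\lambda-1}(\Lambda^2):d\theta\in C^{k,a}_{2\lambda-2}(\Lambda^3)\big\}.$$
The norm on $Y$ is the sum of the norms of $\theta$ and $d\theta$.

\begin{prop}\label{Qprop}
For $\alpha\in X$ and $v=\jmath^{-1}(\alpha)$,
\begin{equation}\label{Feq}
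F(\alpha)=d\big(\alpha+Q(\alpha)\big),\quad\text{where}\quad Q(\alpha)=\tfrac12[v,dv,dx]+\tfrac16[v,dv,dv].
\end{equation}
The map $Q:X\to Y$ is the sum of a bounded quadratic map and a bounded cubic map.
\end{prop}

\begin{proof}
Expand $F(\alpha)=\frac16[dx+dv,dx+dv,dx+dv]$. The constant term is $\varphi|_N=0$. The linear term is $\frac12[dv,dx,dx]$, which equals $d\alpha$ because $\alpha=\frac12[v,dx,dx]$. The remaining terms are
\begin{equation}\label{dQeq}
\tfrac12[dv,dv,dx]+\tfrac16[dv,dv,dv]=dQ(\alpha).
\end{equation}
Both $Q(\alpha)$ and \eqref{dQeq} involve at most first derivatives of $v$. The factors $v$, $dv$ and $dx$ lie in $C^{k,a}$ with weights $\lambda$, $\lambda-1<0$ and $0$ respectively. Adding weights gives the bounds.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{regprop}
If $\epsilon>0$ is small, the set $\{\alpha\in X:F(\alpha)=0,\ \|\alpha\|_X<\epsilon\}$ is contained in $C^\infty_\lambda$, and the topologies of $X$ and $C^\infty_\lambda$ agree on it.
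\end{prop}

\begin{proof}
Applying $(1+*)d^*$ to $F(\alpha)=0$ and using \eqref{Deltaeq}, we get
$$\Delta\alpha+(1+*)d^*dQ(\alpha)=0.$$
By \eqref{dQeq}, $d^*dQ(\alpha)$ is a contraction of
$$[\nabla dv,dv,dx]+\tfrac12[\nabla dv,dv,dv]+\tfrac12[dv,dv,\nabla dx].$$
Substitute $v=\jmath^{-1}(\alpha)$ in the first slot of each bracket, and treat the other slots as coefficients. The equation becomes $\Delta\alpha+\sum_{j=0}^2b_j\cdot\nabla^j\alpha=0$. Here $b_j$ is a polynomial in $dv$ with no constant term, whose coefficients are fixed tensors in $C^\infty_{j-2}$. In particular $|b_2|\leq\frac12$ if $\epsilon$ is small.

A bound for $\alpha$ in $C^{l+1,a}_\lambda$ bounds $dv$ in $C^{l,a}_0$, and hence $b_j$ in $C^{l,a}_{j-2}$. By Theorem \ref{schauderthm}(b), it therefore bounds $\alpha$ in $C^{l+2,a}_\lambda$. Induction from $l=k$ shows that our set is bounded in every $C^l_\lambda$. The interpolation inequality on the dilated balls $B_x$ gives
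$$\|\xi\|_{C^l_\lambda}^{l+1}\leq c\,\|\xi\|_{C^0_\lambda}\|\xi\|_{C^{l+1}_\lambda}^{l}.$$
Applied to the difference of two elements of the set, this shows that the topologies agree.
\end{proof}

\section{Closed forms and self-dual forms}\label{linearsection}

By \eqref{Feq}, we need to know which 2-forms are self-dual up to a closed form.

\begin{dfn}
Let $Z_\mu\subseteq L^2_{0,\mu}(\Lambda^2)$ be the subspace of forms which are closed as distributions, and let $S_\mu=L^2_{0,\mu}(\Lambda^2_+)+Z_\mu$. Call the weight $\mu$ \emph{good} if $\mu=-2$ or $\mu+2\notin\D(\Delta)$.
\end{dfn}

\begin{thm}\label{splitthm}
If $\mu$ is good, $S_\mu$ is closed and of finite codimension in $L^2_{0,\mu}(\Lambda^2)$. If in addition $\mu\geq-2$, then $S_\mu=L^2_{0,\mu}(\Lambda^2)$.
\end{thm}

\begin{proof}
First let $\mu=-2$, so that $Z_{-2}$ is a closed subspace of $L^2$. A form $\eta\in L^2$ orthogonal to $Z_{-2}$ is orthogonal to $d\xi$ for every test 1-form $\xi$. Thus $d^*\eta=0$, which means that $*\eta\in Z_{-2}$, and so
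$$\eta=(\eta+*\eta)-*\eta\in S_{-2}.$$
Hence $S_{-2}$ contains both $Z_{-2}$ and its orthogonal complement, and equals $L^2$.

Now let $\mu+2\notin\D(\Delta)$. In \eqref{Deltaeq} the first term on the right is self-dual and the second is closed, so $S_\mu$ contains $\Delta\big(L^2_{2,\mu+2}(\Lambda^2)\big)$. By Theorem \ref{LMthm} this image is closed and of finite codimension, and any subspace containing it has the same two properties. If $\mu\geq-2$, then $S_\mu$ also contains the dense subspace $S_{-2}=L^2$, so it is the whole space.
\end{proof}

\section{The deformation theory}\label{modulisection}

\subsection{Deformations and obstructions}

\begin{dfn}\label{IOdfn}
The \emph{infinitesimal deformation space} is the kernel of $dF|_0$:
$$\I(N,\lambda)=\{\alpha\in X:d\alpha=0\}.$$
Let $Y_0=\{\theta\in Y:d\theta\in d(X)\}$. The \emph{obstruction space} $\Ob(N,\lambda)$ is a fixed linear complement of $Y_0$ in $Y$.
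\end{dfn}

By Lemma \ref{linreglem}, $\I(N,\lambda)$ consists of all closed self-dual 2-forms of order $O(\rho^\lambda)$, and it lies in $C^\infty_\lambda$.

\begin{prop}\label{finiteprop}
The spaces $\I(N,\lambda)$ and $\Ob(N,\lambda)$ are finite-dimensional, and $Y_0$ is closed in $Y$. If $\lambda\geq-2$, then $\Ob(N,\lambda)=0$.
\end{prop}

\begin{proof}
By \eqref{Deltaeq}, $\I(N,\lambda)$ lies in the kernel of $\Delta$ on $L^2_{2,\nu}$ for any $\nu>\lambda$. Taking $\nu\notin\D(\Delta)$ shows that it is finite-dimensional.

As $\lambda<1$, there is a good weight $\mu\in(2\lambda-1,\lambda]$. When $\lambda\geq-2$ we can choose $\mu\geq-2$: for $\lambda>-2$ this is because $\D(\Delta)$ is discrete, and for $\lambda=-2$ we take $\mu=-2$. The space $Y$ embeds continuously in $L^2_{0,\mu}$. So by Theorem \ref{splitthm}, $Y\cap S_\mu$ is closed and of finite codimension in $Y$, and equals $Y$ if $\lambda\geq-2$.

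It remains to see that $Y\cap S_\mu\subseteq Y_0$, for then $Y_0$ inherits these properties. If $\theta\in Y\cap S_\mu$, then $d\theta=d\alpha$ for some self-dual $\alpha\in L^2_{0,\mu}\subseteq L^2_{0,\lambda}$. Since $d\theta\in C^{k,a}_{2\lambda-2}\subseteq C^{k,a}_{\lambda-1}$, Lemma \ref{linreglem} gives $\alpha\in X$.
\end{proof}

\subsection{The moduli space}

The next result, with Proposition \ref{finiteprop}, proves Theorem \ref{mainthm}.

\begin{thm}\label{modulithm}
For any $\lambda<1$ there are an open neighbourhood $\hat\M$ of $0$ in $\I(N,\lambda)$ and a real analytic map $\pi:\hat\M\to\Ob(N,\lambda)$, with $\pi(0)=0$, such that $\pi^{-1}(0)$ is homeomorphic to an open neighbourhood of $N$ in $\M(N,\lambda)$.

If $\Ob(N,\lambda)=0$, and in particular if $\lambda\in[-2,1)$, this neighbourhood is a real analytic submanifold of $X$ whose tangent space at $N$ is $\I(N,\lambda)$.
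\end{thm}

\begin{proof}
By Proposition \ref{finiteprop}, $\I(N,\lambda)$ has a closed complement $X'$ in $X$, and the projection $\Pi:Y\to\Ob(N,\lambda)$ along $Y_0$ is bounded. For $\theta\in Y$, the definition of $Y_0$ gives a unique $E\theta\in X'$ with
$$dE\theta=d(\theta-\Pi\theta).$$
The linear map $E:Y\to X'$ has closed graph, so it is bounded. Define
$$\kappa:X\to X,\qquad\kappa(\alpha)=\alpha+EQ(\alpha).$$
Equation \eqref{Feq} now reads $F(\alpha)=d\kappa(\alpha)+d\,\Pi Q(\alpha)$. It also shows that $F(\alpha)=0$ forces $Q(\alpha)\in Y_0$. Therefore
\begin{equation}\label{kuranishieq}
F(\alpha)=0\quad\Longleftrightarrow\quad\kappa(\alpha)\in\I(N,\lambda)\ \text{ and }\ \Pi Q(\alpha)=0.
\end{equation}

By Proposition \ref{Qprop}, $\kappa$ is a continuous polynomial map with $\kappa(0)=0$ and $d\kappa|_0=\id$. By the Inverse Function Theorem for analytic maps of Banach spaces \cite[\S15]{Deimling}, it restricts to a real analytic diffeomorphism $V\to W$ between open neighbourhoods of $0$. We take $V$ small enough for Propositions \ref{graphprop} and \ref{regprop} to apply. They identify $V\cap F^{-1}(0)$ homeomorphically with an open neighbourhood of $N$ in $\M(N,\lambda)$. Set
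$$\hat\M=W\cap\I(N,\lambda),\qquad\pi=\Pi\circ Q\circ\kappa^{-1}|_{\hat\M}.$$
By \eqref{kuranishieq}, $\kappa$ maps $V\cap F^{-1}(0)$ homeomorphically onto $\pi^{-1}(0)$. If $\Ob(N,\lambda)=0$, then $V\cap F^{-1}(0)=\kappa^{-1}(\hat\M)$, which is a submanifold as claimed.
\end{proof}

\subsection{Generic rates}

The infinitesimal deformations and the obstructions are defined in \cite[\S6.1]{Lotay} using Sobolev spaces. We finish by checking that Theorem \ref{modulithm} also holds with those definitions, at the rates considered there.

Let $p>4$, so that forms in $L^p_{k+1,\mu}$ are $o(\rho^\mu)$ by Sobolev embedding on the balls $B_x$. The rates excluded in \cite{Lotay} form the closed discrete set $\D$ of $\mu$ for which
$$d+d^*:L^p_{k+1,\mu}(\Lambda^2_+\oplus\Lambda^4)\to L^p_{k,\mu-1}(\Lambda^3)$$
is not Fredholm. By the general theory of \cite{LM}, the kernel of this elliptic operator is locally constant as a function of $\mu\notin\D$.

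\begin{prop}\label{compareprop}
If $\lambda\notin\D$, then $\I(N,\lambda)=\{\alpha\in L^p_{k+1,\lambda}(\Lambda^2_+):d\alpha=0\}$, and $\theta\mapsto[d\theta]$ is a linear injection
$$\Ob(N,\lambda)\longrightarrow\overline{d\big(L^p_{k+1,\lambda}(\Lambda^2)\big)}\Big/d\big(L^p_{k+1,\lambda}(\Lambda^2_+)\big),$$
where the closure is taken in $L^p_{k,\lambda-1}(\Lambda^3)$.
\end{prop}

\begin{proof}
A closed self-dual form in $L^p_{k+1,\lambda}\subseteq C^0_\lambda$ lies in $\I(N,\lambda)$ by Lemma \ref{linreglem}. Conversely, if $\alpha\in\I(N,\lambda)$, then $(\alpha,0)$ is in the kernel of $d+d^*$ at every weight above $\lambda$, and hence at weight $\lambda$.

Any $\theta\in Y$ has $\theta\in L^p_{k,\lambda}$ and $d\theta\in L^p_{k,\lambda-1}$. Cut $\theta$ off at a large radius, split it by a partition of unity, and mollify in charts, where convolution commutes with $d$. This gives test forms $\theta_n$ with $d\theta_n\to d\theta$ in $L^p_{k,\lambda-1}$, so the map is well-defined. If $d\theta=d\alpha$ with $\alpha\in L^p_{k+1,\lambda}(\Lambda^2_+)$, then $\alpha\in X$ by Lemma \ref{linreglem}, so $\theta\in Y_0$. This proves injectivity.
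\end{proof}

\noindent The two Sobolev-type spaces in Proposition \ref{compareprop} are those of \cite[Definitions 6.1 \& 6.2]{Lotay}. Composing $\pi$ with the injection does not change its zero set, so we recover the local description and the dimension in \cite[Theorem 6.4]{Lotay}.

\begin{remark}
The excluded rates include natural ones. Let $u$ be the position vector field on $\R^7$. Since $d(u\cdot\varphi)=3\varphi$ and $\Psi-r\partial_r\Psi=O(r^\lambda)$, the form $(u\cdot\varphi)|_{TN}$ lies in $\I(N,\lambda)$. By Proposition \ref{compareprop}, $\lambda\in\D$ unless this form is $o(\rho^\lambda)$. So if dilation moves $N$ at exactly the rate $\lambda$, then $\lambda$ is not generic, but Theorem \ref{mainthm} still applies.
\end{remark}

\end{document}
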